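\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\newcommand{\bt}{{\mathbf t}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\tvert}{\bt_{\operatorname{vert}}}
\newcommand{\emptyplug}{{\mathbf p_\circ}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cR}{{\mathcal R}}

\begin{document}
\title{Domino tilings of cylinders: \\
prime tilings and a short proof \\
that the twist is normally distributed}
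\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a nontrivial quadriculated disk $\cD$.
Saldanha showed that the twist of a random domino tiling of
$\cD\times[0,N]$ obeys a Gaussian local limit theorem as $N\to\infty$.
We give a short proof.
Tilings factor uniquely into prime tilings, so their generating function
is a geometric series, and the theorem follows from one Taylor expansion,
Fourier inversion and dominated convergence.
No cocycles or eigenvalues are needed, and the variance is given by a
formula which is visibly positive.

The proof applies to every nonzero homomorphism from the domino group to $\ZZ$.
In that generality we find that the original statement needs a parity
correction, which does not affect the twist.
\end{abstract}

\section{Introduction}

By a \emph{quadriculated disk} we mean a finite union $\cD\subset\RR^2$
of unit lattice squares which is homeomorphic to a closed disk.
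All our disks are \emph{balanced}: in the checkerboard coloring,
half of the squares are black.
We call $\cD$ \emph{nontrivial} if it has six or more squares,
one of which has three or more neighbors.
The \emph{cylinder} of height $N$ is $\cR_N=\cD\times[0,N]$.
A \emph{domino} consists of two unit lattice cubes sharing a face,
and $\cT(\cR_N)$ is the set of tilings of $\cR_N$ by dominoes.
Throughout, $\bT_N$ is a uniformly chosen element of $\cT(\cR_N)$.

Milet and Saldanha \cite{MS} attached to each tiling $\bt$ of a cylinder
an integer $\Tw(\bt)$, its \emph{twist}.
The twist is unchanged by a \emph{flip}, the move which retiles a
$2\times2\times1$ block filled by two dominoes.
Our subject is the following result, Theorem~3 of \cite{normal}
(we follow the numbering of the arXiv version).

\begin{theo}[Saldanha]
\label{theo:twist}
For every nontrivial quadriculated disk $\cD$ there are $C_0,C_1>0$ such that
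\[ \lim_{N\to\infty}\sqrt N\,\Prob[\Tw(\bT_N)=t_N]=C_0\exp(-C_1\tau^2) \]
whenever $t_N\in\ZZ$ and $t_N/\sqrt N\to\tau\in\RR$.
\end{theo}

The proof in \cite{normal}, the only one we know of in the literature,
has three stages.
The twist is first represented by a cocycle, which yields a family of
Hermitian transfer matrices.
Next, the Perron--Frobenius theorem, analytic perturbation theory and a
contraction estimate (needed to see that the variance is not zero)
give convergence in distribution.
Finally, two separate comparisons with binomial distributions bound the
point probabilities from above and from below.
The usual spectral method for local limit theorems \cite{Nagaev,BRW}
would replace the third stage by Fourier inversion,
but it retains the first two.

Our proof needs none of the three.
We cut a tiling along every horizontal lattice plane which no domino crosses,
and call the pieces \emph{prime}.
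There is a number $\rho$ for which the weights $\rho^{\text{height}}$
form a probability distribution on prime tilings.
If $H$ and $X$ are the height and the twist of a random prime tiling,
the generating function of all tilings is
\[ \frac1{1-\EE(e^{-wH}\cos\theta X)}. \]
The denominator vanishes only at the origin (modulo periods), where it behaves like
$w\,\EE(H)+\frac12\theta^2\,\EE(X^2)$.
Knowing only this, we read off from a single integral the asymptotic number
of tilings, the limit of the characteristic function,
and the bound required for Fourier inversion.
The variance is $\EE(X^2)/\EE(H)$.

The ingredients are classical.
Cutting a path at its returns to a fixed state is Doeblin's idea,
which Kolmogorov \cite{Kolmogorov} used for the local limit theorem
for Markov chains.
In enumeration it appears as the decomposition of tilings at fault lines,
and as the supercritical sequence schema of \cite[Sections V.2 and IX.6]{FS}.
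What we prove in Section~\ref{section:proof} is in essence a special case of
the renewal theorem in two dimensions \cite{NS,Doney};
see \cite{Berger} for its history.
The standard treatments either follow a pole as it moves with $\theta$,
or sum a two-dimensional local limit theorem over the number of pieces
and estimate the tails.
We use none of these results, and we avoid both steps by another old device,
that of differentiating the generating function to make an integral
converge absolutely.
Our contribution is to combine these ideas into a direct proof for tilings.

Section~\ref{section:review} recalls the background and states
Theorem~\ref{theo:general}, which contains Theorem~\ref{theo:twist}.
Prime tilings are introduced in Section~\ref{section:prime},
and the proof is completed in Section~\ref{section:proof}.
Section~\ref{section:final} has an example concerning parity and a last remark.

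\section{Review and results}
\label{section:review}

Let $\cT=\bigsqcup_{N\ge0}\cT(\cR_N)$,
where $\cT(\cR_0)$ consists of the empty tiling.
A tiling $\bt\in\cT(\cR_N)$ has \emph{height} $h(\bt)=N$,
and its mirror image in the plane $z=N/2$ is denoted by $\bar\bt$.
Stacking $\bt_1$ on top of $\bt_0$ produces the tiling $\bt_0\ast\bt_1$.
We write $\tvert$ for the tiling of $\cR_2$ by vertical dominoes.

A \emph{plug} is a balanced set of squares of $\cD$;
the empty plug is $\emptyplug$.
Form a finite graph on the set of plugs by joining disjoint plugs $p,p'$
by one edge for each planar domino tiling of the squares of $\cD$
which are in neither $p$ nor $p'$.
Given $\bt\in\cT(\cR_N)$, record for $0\le j\le N$ the squares at which
a vertical domino crosses the plane $z=j$,
and record the horizontal dominoes between consecutive planes.
This identifies $\cT(\cR_N)$ with the set of paths of length $N$
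from $\emptyplug$ to $\emptyplug$.

For a domino $d$, let $v(d)$ be the unit vector pointing from its white cube
to its black cube. The twist is
\begin{equation}
\label{eq:twist}
\Tw(\bt)=\frac14\sum\det(v(d_1),v(d_0),e_1),
\end{equation}
summed over the ordered pairs of distinct dominoes $d_0,d_1\in\bt$
for which the interior of $d_1$ meets $d_0+[0,\infty)e_1$.
We take the following basic facts from \cite{MS,group},
on which \cite{normal} also relies.
\begin{enumerate}
\item[(a)] There is a tiling of odd height \cite[Section 4]{group}.
(This is what makes $\bT_N$ defined for all large $N$.)
\item[(b)] The twist is an integer, $\Tw(\bar\bt)=-\Tw(\bt)$ and
$\Tw(\bt_0\ast\bt_1)=\Tw(\bt_0)+\Tw(\bt_1)$;
see \cite{MS} and \cite[Section 6]{group}.
\item[(c)] If $\cD$ is nontrivial, some tiling of even height has twist $1$
\cite[Lemma 6.2]{group}.
\end{enumerate}

Call $\psi:\cT\to\ZZ$ \emph{admissible} if it is not identically zero,
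$|\psi(\bt)|$ is bounded by a polynomial in $h(\bt)$, and
\[ \psi(\bt_0\ast\bt_1)=\psi(\bt_0)+\psi(\bt_1),\qquad
\psi(\bar\bt)=-\psi(\bt). \]
The \emph{span} of $\psi$ is the greatest common divisor $m$ of its values
on tilings of even height; it is positive since $\psi(\bt\ast\bt)=2\psi(\bt)$.
If $\bt_0,\bt_1$ have the same height then
$\psi(\bt_0)-\psi(\bt_1)=\psi(\bt_0\ast\bar\bt_1)\in m\ZZ$.
Hence $\psi(\bT_N)$ takes its values in a single coset $\Lambda_N$ of $m\ZZ$.

\begin{theo}
\label{theo:general}
Let $\cD$ be a quadriculated disk and let $\psi$ be admissible, with span $m$.
There exists $\sigma>0$ such that $\psi(\bT_N)/\sqrt N$ converges in
distribution to the normal law with density
$g(\tau)=(2\pi\sigma^2)^{-1/2}\exp(-\tau^2/(2\sigma^2))$. Moreover,
\[ \lim_{N\to\infty}\;\sup_{t\in\Lambda_N}
\left|\sqrt N\,\Prob[\psi(\bT_N)=t]-m\,g\bigl(t/\sqrt N\bigr)\right|=0. \]
\end{theo}

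\begin{proof}[Proof of Theorem \ref{theo:twist}]
The sum in \eqref{eq:twist} has $O(h(\bt)^2)$ bounded terms,
so the twist is admissible by (b) and (c).
By (c) we have $m=1$ and $\Lambda_N=\ZZ$.
Apply Theorem~\ref{theo:general}, and set
$C_0=(2\pi\sigma^2)^{-1/2}$ and $C_1=1/(2\sigma^2)$.
\end{proof}

Theorems 8 and 9 of \cite{normal} are, respectively, the central and local
limit theorems for a surjective homomorphism $\psi:G_{\cD}\to\ZZ$.
Here the \emph{domino group} $G_{\cD}$ is the quotient of $(\cT,\ast)$
by flips and by $\bt\sim\bt\ast\tvert$.
It is the fundamental group of a complex whose $1$-skeleton is the graph above,
and $\bar\bt$ represents the inverse of $\bt$ \cite[Section 5]{group}.
Such a $\psi$ is admissible.
Indeed, a closed path of length $N$ is a word of length at most $N$ in the
finitely many generators given by a spanning tree,
so that $\psi(\bt)=O(h(\bt))$.

Theorem~\ref{theo:general} therefore contains Theorem 8 of \cite{normal},
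and it contains Theorem 9 whenever $m=1$.
As $\psi$ takes the value $1$, the only other possibility is $m=2$.
In that case $\Prob[\psi(\bT_N)=t]$ vanishes for every other $t$,
so Theorem 9 cannot hold as stated, and Theorem~\ref{theo:general}
is its correct form.
Example~\ref{example:parity} shows that this case occurs.

\section{Prime tilings}
\label{section:prime}

A nonempty tiling $\bt$ is \emph{prime} if each plane $z=j$,
for $j=1,\dots,h(\bt)-1$, is crossed by a domino; an example is $\tvert$.
Cutting along the planes which are not crossed, we write every tiling
in exactly one way as $\bt_1\ast\cdots\ast\bt_k$,
with $k\ge0$ and each $\bt_i$ prime. Let
\[ Q(z)=\sum_{\bt\text{ prime}}z^{h(\bt)}, \]
and let $r$ be the radius of convergence of this power series.

\begin{lemma}
\label{lemma:rho}
There exists $\rho\in(0,r)$ with $Q(\rho)=1$.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of the graph of plugs,
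and let $B$ be obtained from $A$ by setting the row of $\emptyplug$ to zero.
Prime tilings are the paths which visit $\emptyplug$ only at their ends,
so there are $(AB^{n-1})_{\emptyplug,\emptyplug}$ of height $n$.
Thus $r>0$ and $Q(z)=(zA(I-zB)^{-1})_{\emptyplug,\emptyplug}$
is a rational function.
If $r<\infty$ then $Q$ has a pole $z_0$ with $|z_0|=r$, and
$Q(sr)\ge|Q(sz_0)|\to\infty$ as $s\uparrow1$.
If $r=\infty$ then $Q(z)\ge z^2$ for all $z>0$.
Either way $Q$ is continuous and unbounded on $[0,r)$, with $Q(0)=0$.
\end{proof}

From now on, fix an admissible $\psi$ with span $m$.
Let $\bS$ be the random prime tiling with $\Prob[\bS=\bt]=\rho^{h(\bt)}$,
and put
\[ H=h(\bS),\qquad X=\psi(\bS),\qquad \mu=\EE(H),\qquad
\sigma^2=\frac{\EE(X^2)}{\EE(H)}. \]
Since $\rho<r$, all moments of $H$, and hence of $X$, are finite.
Since $\psi$ is nonzero on some prime tiling, $\sigma^2>0$.
Reflection permutes the prime tilings of each height,
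so $(H,X)$ and $(H,-X)$ have the same distribution.
For $\re w\ge0$ and $\theta\in\RR$, define
\[ \Phi(w,\theta)=\EE(e^{-wH+i\theta X})=\EE(e^{-wH}\cos\theta X),\qquad
u_N(\theta)=\rho^N\sum_{\bt\in\cT(\cR_N)}e^{i\theta\psi(\bt)}. \]
Grouping tilings by their number of prime factors gives, for $\re w>0$,
\[ \sum_{n\ge0}u_n(\theta)e^{-nw}=\sum_{k\ge0}\Phi(w,\theta)^k
=\frac1{1-\Phi(w,\theta)}. \]
The rearrangement is legitimate: the sum over all tilings converges absolutely,
because $\Phi(\re w,0)<1$.
These are power series in $e^{-w}$, and differentiating in $w$ we obtain
\begin{equation}
\label{eq:series}
\sum_{n\ge0}n\,u_n(\theta)e^{-nw}
=\frac{\EE(He^{-wH}\cos\theta X)}{(1-\Phi(w,\theta))^2}.
\end{equation}

\section{Proof of Theorem \ref{theo:general}}
\label{section:proof}

We compare $1-\Phi$ with $L(w,\theta)=w+\sigma^2\theta^2/2$ on the compact set
\[ K=\{(w,\theta)\in\CC\times\RR\;:\;
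0\le\re w\le1,\ |\im w|\le\pi,\ |\theta|\le\pi/m\}. \]
Since $\re w\ge0$ on $K$, we have there
\begin{equation}
\label{eq:L}
|L(w,\theta)|\ge\max\{|w|,\sigma^2\theta^2/2\}.
\end{equation}

\begin{lemma}
\label{lemma:quotient}
The quotient $(1-\Phi)/L$, given the value $\mu$ at the origin,
is continuous and nowhere zero on $K$.
\end{lemma}

\begin{proof}
Continuity away from the origin follows from \eqref{eq:L}.
Near the origin, write
\[ 1-\Phi(w,\theta)=\EE(1-e^{-wH})+\EE\bigl(e^{-wH}(1-\cos\theta X)\bigr). \]
The two integrands are bounded in modulus by $|w|H$ and $\theta^2X^2/2$.
By dominated convergence, as $(w,\theta)\to(0,0)$ in $K$ the two terms are
$(\mu+o(1))\,w$ and $(\mu+o(1))\,\sigma^2\theta^2/2$.
By \eqref{eq:L}, their sum is $(\mu+o(1))\,L$.

It remains to show that $\Phi(w,\theta)=1$ only at the origin of $K$.
An average of points of the closed unit disk, with positive weights,
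equals $1$ only if all the points equal $1$.
Thus $\Phi(w,\theta)=1$ implies
\[ e^{-wh(\bt)+i\theta\psi(\bt)}=1 \]
for all prime $\bt$ and, by taking products, for all $\bt\in\cT$.
The tiling $\tvert$ is its own mirror image, so $\psi(\tvert)=0$
and $e^{-2w}=1$.
The tilings of even height now give $e^{im\theta}=1$, whence $\theta=0$.
A tiling of odd height then gives $e^{-w}=1$, whence $w=0$.
\end{proof}

\begin{lemma}
\label{lemma:limit}
For every $y\in\RR$ we have
$\lim_{N\to\infty}u_N(y/\sqrt N)=\mu^{-1}e^{-\sigma^2y^2/2}$.
Furthermore, there is a constant $C$ such that
\[ |u_N(y/\sqrt N)|\le\frac{C}{1+\sigma^2y^2/2}
\qquad\text{for all } N\ge1 \text{ and } |y|\le\pi\sqrt N/m. \]
\end{lemma}

\begin{proof}
The numerator in \eqref{eq:series} is continuous on $K$
and equals $\mu$ at the origin.
By Lemma~\ref{lemma:quotient}, the right side of \eqref{eq:series}
is therefore $F/L^2$, where $F$ is continuous on $K$ and $F(0,0)=1/\mu$.
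For $|y|\le\pi\sqrt N/m$ and $|x|\le\pi N$, take
\[ \theta=\frac y{\sqrt N},\qquad w=\frac{1+ix}N,\qquad
b=1+\frac{\sigma^2y^2}2, \]
so that $(w,\theta)\in K$ and $L(w,\theta)=(b+ix)/N$.
Multiply \eqref{eq:series} by $e^{Nw}$ and integrate over $|x|\le\pi N$.
The series converges uniformly in $x$, and only its term $n=N$ survives,
contributing $2\pi N^2u_N(\theta)$. Hence
\[ u_N(y/\sqrt N)=\frac1{2\pi}\int_{-\pi N}^{\pi N}
F\Bigl(\frac{1+ix}N,\frac y{\sqrt N}\Bigr)\,
\frac{e^{1+ix}}{(b+ix)^2}\,dx. \]
The integrand has modulus at most $e\max_K|F|/(b^2+x^2)$,
and $\int_{\RR}dx/(b^2+x^2)=\pi/b$.
This proves the bound.
It also allows us to pass to the limit under the integral sign:
\[ \lim_{N\to\infty}u_N(y/\sqrt N)
=\frac1{2\pi\mu}\int_{\RR}\frac{e^{1+ix}}{(b+ix)^2}\,dx=\frac{e^{1-b}}\mu. \]
For the last equality, close the contour in the upper half plane;
the only pole is $x=ib$, with residue $-ie^{1-b}$.
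\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:general}]
The characteristic function of $\psi(\bT_N)/\sqrt N$ is
\[ \varphi_N(y)=\frac{u_N(y/\sqrt N)}{u_N(0)}. \]
By Lemma~\ref{lemma:limit} we have $u_N(0)\to1/\mu$ and
$\varphi_N(y)\to e^{-\sigma^2y^2/2}$.
Convergence in distribution follows from L\'evy's continuity theorem.

Let $\chi_N$ be the indicator function of the interval $|y|\le\pi\sqrt N/m$.
For $t\in\Lambda_N$ the variable $\psi(\bT_N)-t$ takes values in $m\ZZ$, so
\begin{align*}
\sqrt N\,\Prob[\psi(\bT_N)=t]
&=\frac{m\sqrt N}{2\pi}\int_{-\pi/m}^{\pi/m}
\EE\bigl(e^{i\theta(\psi(\bT_N)-t)}\bigr)\,d\theta\\
&=\frac m{2\pi}\int_{\RR}\chi_N(y)\varphi_N(y)\,e^{-iyt/\sqrt N}\,dy.
\end{align*}
Replacing $\chi_N(y)\varphi_N(y)$ by $e^{-\sigma^2y^2/2}$
turns the last expression into $m\,g(t/\sqrt N)$.
The supremum in the theorem is thus at most
\[ \frac m{2\pi}\int_{\RR}
\bigl|\chi_N(y)\varphi_N(y)-e^{-\sigma^2y^2/2}\bigr|\,dy, \]
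which tends to $0$ by Lemma~\ref{lemma:limit} and dominated convergence.
\end{proof}

\section{Final remarks}
\label{section:final}

In \cite{normal} (proof of Lemma 4.1, and Section 6), surjectivity of $\psi$
is taken to provide two tilings of equal height whose values differ by $1$.
This is the condition $m=1$.
It holds for the twist.
It also holds for every surjective $\psi$ if $\cD$ has a planar tiling:
a tiling of height $1$ is its own mirror image, so appending it changes
the parity of the height without changing $\psi$.
For other disks it can fail.
The example below reads a word from the dominoes of a tiling, in the spirit of
the homomorphisms to free groups in \cite{group,Marreiros}.

\begin{example}
\label{example:parity}
Let $\cD$ consist of the six squares with lower left corners
\begin{gather*}
a=(0,0),\quad a_1=(-1,0),\quad a_2=(0,1),\\
a'=(1,0),\quad a_1'=(2,0),\quad a_2'=(1,-1).
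\end{gather*}
This disk is balanced and nontrivial,
and the only neighbor of $a_1$ or $a_2$ is $a$.
Read a tiling $\bt\in\cT(\cR_N)$ from bottom to top, writing the letter $x_i$
for each domino which projects onto $a\cup a_i$.
Each floor contributes at most one letter.
A flip either preserves the word, or inserts or deletes a subword $x_ix_i$,
and $\tvert$ has the empty word.
We thus have a homomorphism from $G_{\cD}$ to the infinite dihedral group
$\langle x_1,x_2\mid x_1^2=x_2^2=1\rangle$.

The remaining cubes above $a_i$ are paired by vertical dominoes,
so the number of occurrences of each $x_i$ has the parity of $N$.
The word therefore has even length and reduces to $(x_1x_2)^k$
for a unique $k\in\ZZ$, and $k\equiv N\pmod2$.
Setting $\psi(\bt)=k$ defines a homomorphism $G_{\cD}\to\ZZ$.
To see that it is surjective, tile $\cR_3$ with $a\cup a_1$ and $a'\cup a_1'$
on the first floor, $a\cup a'$ on the second,
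$a\cup a_2$ and $a'\cup a_2'$ on the third, and four vertical dominoes.
The resulting word is $x_1x_2$.
Thus $m=2$, and $\Prob[\psi(\bT_N)=0]=0$ for all odd $N\ge3$.
\hfill$\diamond$
\end{example}

The paper \cite{normal} also studies connected components under flips.
We do not revisit those results, but we note that the abundance of vertical
floors on which they rely \cite[Lemma 3.2]{normal} is quickly obtained
from prime tilings.
Let $k(\bt)$ be the number of prime factors of $\bt$ equal to $\tvert$.
By Lemma~\ref{lemma:rho} there is $z\in(\rho,r)$ with $Q(z)-z^2/2<1$, and then
\[ \sum_{\bt\in\cT}2^{-k(\bt)}z^{h(\bt)}
=\sum_{j\ge0}\bigl(Q(z)-z^2/2\bigr)^j<\infty. \]
So only $O(2^{\epsilon N}z^{-N})$ tilings of $\cR_N$ have $k(\bt)<\epsilon N$.
Since $\rho^N|\cT(\cR_N)|\to1/\mu$ by Lemma~\ref{lemma:limit},
their proportion is exponentially small as soon as $2^\epsilon<z/\rho$.

\begin{thebibliography}{99}

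\bibitem{BRW}
E.~A. Bender, L.~B. Richmond and S.~G. Williamson,
Central and local limit theorems applied to asymptotic enumeration III:
matrix recursions,
\emph{J. Combin. Theory Ser. A} 35 (1983), 263--278.

\bibitem{Berger}
Q. Berger,
Strong renewal theorems and local large deviations for multivariate
random walks and renewals,
\emph{Electron. J. Probab.} 24 (2019), no.~46.

\bibitem{Doney}
R.~A. Doney,
An analogue of the renewal theorem in higher dimensions,
\emph{Proc. London Math. Soc.} (3) 16 (1966), 669--684.

\bibitem{FS}
P. Flajolet and R. Sedgewick,
\emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{Kolmogorov}
A.~N. Kolmogorov,
A local limit theorem for classical Markov chains,
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} 13 (1949), 281--300.

\bibitem{Marreiros}
R. de Marreiros,
3D domino tilings: irregular disks and connected components under flips,
arXiv:2209.03109.

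\bibitem{MS}
P.~H. Milet and N.~C. Saldanha,
Domino tilings of three-dimensional regions: flips and twists,
arXiv:1410.7693.

\bibitem{Nagaev}
S.~V. Nagaev,
Some limit theorems for stationary Markov chains,
\emph{Theory Probab. Appl.} 2 (1957), 378--406.

\bibitem{NS}
P. Ney and F. Spitzer,
The Martin boundary for random walk,
\emph{Trans. Amer. Math. Soc.} 121 (1966), 116--132.

\bibitem{normal}
N.~C. Saldanha,
Domino tilings of cylinders: connected components under flips and
normal distribution of the twist,
\emph{Electron. J. Combin.} 28(1) (2021), P1.28; arXiv:2007.09500.

\bibitem{group}
N.~C. Saldanha,
Domino tilings of cylinders: the domino group and connected components
under flips,
\emph{Indiana Univ. Math. J.} 71 (2022); arXiv:1912.12102.

\end{thebibliography}

\end{document}
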